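\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{stmt}{}[subsection]
\newcommand{\Op}{{\mathcal O}p\,}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\R}{\mathcal R}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}

\begin{document}

\centerline{\LARGE Topology of spaces of folded symplectic forms}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that the space of folded symplectic forms on a closed manifold, with a prescribed non-empty fold and a prescribed cohomology class, has the weak homotopy type of the space of complex structures on the folded tangent bundle. This is a case of a parametric $h$-principle for folded solutions of invariant differential relations, which we prove using the zigzags of Eliashberg and Mishachev.
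\end{abstract}

\tableofcontents

\section{Folded forms and folded solutions}

In what follows $V$ is a closed connected manifold of dimension $q\geq2$ and $S\subset V$ is a closed hypersurface. No orientability is assumed. {\bf The case $S=\varnothing$ is excluded everywhere.} For $q=2n$, a closed $2$-form $\omega$ on $V$ is called a {\it folded symplectic form with the fold $S$}, see \cite{Ma70,CGW00}, if
\begin{itemize}
\item[(F)] $\omega^n$ is transverse to the zero section and vanishes exactly on $S$, and $\omega|_{TS}$ has rank $2n-2$ at every point.
\end{itemize}
The existence of such forms is known to be a question of homotopy theory \cite{Ca10}. This paper solves the corresponding {\it classification} problem, which to our knowledge has remained open: when are two folded symplectic forms homotopic, and what is the topology of the space they form?

There are two reasons to expect a non-formal answer. Symplectic forms without folds are rigid. Moreover, the parametric $h$-principle fails for folded {\it maps}, because the doubles form separate, ``taut'', components \cite{EM11}. We prove that neither phenomenon occurs for folded symplectic forms, or for a large class of other folded geometric structures.

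\medskip
{\bf Remarks.}
{\bf 1.} Maps with prescribed folds were constructed by Eliashberg \cite{El70}, and Gromov's singular $h$-principle \cite[pp.~112--113]{Gr86} extends that existence theorem to other differential relations. Cannas da Silva \cite{Ca10} constructed folded symplectic forms on all stably almost complex manifolds of even dimension. Baykur \cite{Ba06} and Breen \cite{Br23} constructed them with Stein or Weinstein halves. Parametric theorems for singular solutions are due to Fokma, del Pino and Toussaint \cite{FPT23} and to Cieliebak, Eliashberg and Mishachev \cite{CEM24}; see also \cite{LM15}. These theorems concern wrinkled solutions or Haefliger structures, whose singular locus comes out of the construction and changes within a family. Here it is given in advance and never changes.

{\bf 2.} The notion of a zigzag, and the idea that a zigzag of the given fold can absorb all the singularities that one would otherwise have to add, come from Eliashberg and Mishachev \cite{EM11}. The idea of realizing a homotopy of solutions by many pleats goes back to Po\'enaru \cite{Po66}. We add two observations. First, if the relation has solutions with a continuous symmetry, then a zigzag can be {\it created} near any point of the fold, which is impossible for maps. Second, one zigzag contains arbitrarily many zigzags {\it in series}, and these can serve as Po\'enaru's pleats. No wrinkles are needed, and the only $h$-principle we quote is Gromov's theorem for open manifolds.

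{\bf 3.} Our homotopies change the characteristic foliation of $S$, so they are not isotopies. We claim nothing about homotopies that keep the fold stable or of contact type, which is the setting of the holomorphic curve theory in \cite{vB07}.

\subsection{Folded symplectic forms}

Identify a tubular neighborhood $N$ of $S$ with the open unit disc bundle of a Euclidean line bundle. Its points are written $(x,t)$, where $x\in S$ and $t$ is defined locally up to sign. Put
$$\alpha(x,t)=(x,-t),\qquad \wh N=S\times[0,1),\qquad \pi:N\to\wh N,\quad \pi(x,t)=(x,t^2).$$
The {\it folded tangent bundle} $T_SV$ is obtained by gluing $T(V\setminus S)$ to $\pi^*T\wh N$ by means of $d\pi$.

Let $\fs(V,S)$ be the space of all $2$-forms, closed or not, which satisfy (F). For $a\in H^2(V;\bbR)$ let $\fS(V,S,a)\subset\fs(V,S)$ consist of the closed forms in the class $a$. Both spaces carry the $C^\infty$-topology.

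\begin{stmt}\label{t:symp}
{\bf (Homotopy type of the space of folded symplectic forms)}
For every $a\in H^2(V;\bbR)$ the inclusion
$$\fS(V,S,a)\to\fs(V,S)$$
is a weak homotopy equivalence. The space $\fs(V,S)$ is homotopy equivalent to the space of complex structures on the bundle $T_SV$.
\end{stmt}

In particular, two forms in $\fS(V,S,a)$ are homotopic in this space if and only if they define homotopic complex structures on $T_SV$. Here are two explicit cases.

\begin{stmt}
{\bf (Spheres and $4$-manifolds)}
\begin{itemize}
\item[(a)] For $n\geq2$, the space of folded symplectic forms on $S^{2n}$ which fold along the equator and are positive on the upper hemisphere is weakly equivalent to $\mathrm{Map}(S^{2n},SO(2n)/U(n))$. It has exactly two components for $S^4$ and is connected for $S^6$.
\item[(b)] If $V$ is a simply connected $4$-manifold, then the forms in $\fS(V,S,a)$ which induce a given orientation and a given first Chern class on $T_SV$ lie in at most two components.
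\end{itemize}
\end{stmt}

\begin{proof}
(a) The projection $S^{2n}\to\bbR^{2n}$ trivializes $T_SS^{2n}$. We have $SO(4)/U(2)=S^2$ and $SO(6)/U(3)=\mathbb CP^3$, with $\pi_4(S^2)=\bbZ/2$ and $\pi_6(\mathbb CP^3)=0$.

(b) Up to homotopy, the complex structures in question are sections of an oriented $S^2$-bundle. Twice the primary difference class of two sections is, up to sign, the difference of their Chern classes. Since $H^2(V;\bbZ)$ is torsion free and $H^3(V;\bbZ)=0$, only the obstruction in $H^4(V;\pi_4(S^2))=\bbZ/2$ remains.
\end{proof}

McDuff \cite{McD87} found cohomologous symplectic forms which are homotopic as non-degenerate forms, but not through cohomologous symplectic forms. All such rigidity is destroyed by one small double fold. Let $f:V\to V$ be the identity outside a ball, and inside the ball a radial map which folds along two concentric spheres. Let $S$ be the union of these spheres.

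\begin{stmt}
{\bf (Uniqueness after one double fold)}
If $\omega_0,\omega_1$ are symplectic forms in the class $a$ which are homotopic as non-degenerate $2$-forms, then $f^*\omega_0$ and $f^*\omega_1$ are homotopic in $\fS(V,S,a)$.
\end{stmt}

Indeed, $f$ is homotopic to the identity, and it pulls a path of non-degenerate forms back to a path in $\fs(V,S)$.

\subsection{Folded solutions of invariant relations}

Let $\R$ be an open invariant differential relation of order $r$ on $q$-manifolds; the terminology is recalled in Section \ref{s:app}. A {\it folded solution} of $\R$ is a solution over $V\setminus S$ which near $S$ equals $\pi^*\psi$, where $\psi$ is a solution over a neighborhood of $S\times0$ in $\wh N$, smooth up to the boundary. {\it Formal folded solutions} are defined in the same way from formal solutions. A formal folded solution is holonomic near a point of $S$ if the corresponding $\psi$ is. In a family of such objects, we require the neighborhood of $S$ to be independent of the parameter, and everything to be smooth in the parameter.

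Let $\R_0$ be the fiber of $\R$ over $0\in\bbR^q$. We call $\R$ {\it symmetric} if each connected component of $\R_0$ contains the jet of a local solution which is preserved by the flow of a vector field not vanishing at $0$.

\begin{stmt}\label{t:main}
{\bf (The parametric $h$-principle for folded solutions)}
Let $\R$ be open, invariant and symmetric. Let $A\subset V$ be a closed set such that every component of $V\setminus A$ meets $S$. Let $F_s$, $s\in D^k$, be a family of formal folded solutions which is holonomic near $A$ and for $s\in\Op\p D^k$. Then $F_s$ is homotopic through formal folded solutions to a holonomic family, by a homotopy which is fixed near $A$ and for $s\in\p D^k$.
\end{stmt}

Thus folded solutions and formal folded solutions have the same weak homotopy type.

\medskip
{\bf Examples.}
{\bf 1.} Contact forms define a symmetric relation, since a contact form is preserved by its Reeb flow. So do Engel structures, since the local model $\{dy=z\,dx,\ dz=w\,dx\}$ is preserved by $\p/\p y$.

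{\bf 2.} Consider Riemannian metrics with sectional curvature in a given non-empty open interval. The fiber $\R_0$ is contractible. Indeed, the $2$-jets with a given value and a given curvature tensor form an affine space, and for a given value the admissible curvature tensors form a convex set. The fiber contains jets of metrics of constant curvature, so $\R$ is symmetric. Hence, for every $(V,S)$, the folded metrics with these curvature bounds form a weakly contractible space.

{\bf 3.} The relation defining equidimensional immersions is not symmetric. The taut components of \cite{EM11} show that the conclusion of \ref{t:main} fails for it, so the symmetry hypothesis cannot be dropped.

\section{Zigzags}

\subsection{Zigzags of a folded solution}

Let $D\subset\bbR^{q-1}$ be the closed unit disc, with coordinates $y$. A {\it tube} is an embedded cylinder $T=D\times[a,b]\subset V$, with coordinates $(y,z)$, such that
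\begin{itemize}
\item $T\cap S=D\times\{c_1,\dots,c_{2m}\}$, where $a<c_1<\dots<c_{2m}<b$;
\item near each $D\times c_j$ the map $\pi$ is the composition of $(y,z)\mapsto(y,(z-c_j)^2)$ with an embedding into $\wh N$.
\end{itemize}
A {\it profile} for $T$ is a smooth function $Z:[a,b]\to\bbR$ whose only critical points are the $c_j$, and which near $c_j$ has the form
$$Z(z)=Z(c_j)+(-1)^j\lambda_j(z-c_j)^2,\qquad\lambda_j>0.$$
So $Z$ increases, decreases, increases, and so on. The profiles for $T$ form a convex set. Given profiles $Z_y$, $y\in D$, the map $(y,z)\mapsto(y,Z_y(z))$ is an immersion off $S$, and near $S$ it is the composition of $\pi$ with an immersion. Hence it pulls (formal) solutions back to (formal) folded solutions over $T$.

A tube $T$ is an {\it $m$-fold zigzag} of a family $F_s$ of formal folded solutions if there are a profile $Z$, with image $I$, and formal solutions $G_s$ over $D\times I$, such that
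$$F_s|_T=\Gamma^*G_s,\qquad \Gamma=\id\times Z.$$
The zigzag is {\it simple} if $m=1$. It is {\it long} if all critical values of $Z$ lie strictly between $Z(a)$ and $Z(b)$. A {\it head} of a long zigzag is a cylinder $Q=D\times[w_0,Z(b)]$, where $w_0$ exceeds all the critical values. The map $\Gamma$ identifies $\Gamma^{-1}(Q)$ with $Q$. Therefore a long zigzag remains one if we prolong it beyond $D\times b$ without meeting $S$, or if we change $F_s$ arbitrarily inside a head.

\begin{stmt}\label{l:slide}
{\bf (Sliding a zigzag)}
Let $T$ be a zigzag as above. Let $Z^1$ be a profile which takes values in $I$ and equals $Z$ near $a$ and $b$, and let $D'\subset\Int D$ be a concentric disc. Then there is a homotopy of $F_s$, supported in $\Int T$, which ends with $\Gamma_1^*G_s$ on $T$, where $\Gamma_1$ preserves the coordinate $y$ and equals $\id\times Z^1$ over $D'$. The homotopy is holonomic on $T$ for those $s$ for which $G_s$ is holonomic.
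\end{stmt}

\begin{proof}
Let $\kappa:D\to[0,1]$ equal $1$ on $D'$ and $0$ near $\p D$. Take $\Gamma_\tau^*G_s$, where
$$\Gamma_\tau(y,z)=\big(y,\ (1-\tau\kappa(y))Z(z)+\tau\kappa(y)Z^1(z)\big),\qquad\tau\in[0,1].\qedhere$$
\end{proof}

\begin{stmt}\label{l:series}
{\bf (Zigzags in series)}
Let $T$ be a long simple zigzag of $F_s$ with a head $Q$. For every odd $m$, the tube $T$ contains a long $m$-fold zigzag of $F_s$ with the same head $Q$ and the same family $G_s|_Q$.
\end{stmt}

\begin{proof}
Choose $w_\pm$ with $Z(a)<w_-<Z(c_2)<Z(c_1)<w_+<w_0$, and call $D\times[w_-,w_+]$ the {\it band}. In the rectangle $\{y_2=\dots=y_{q-1}=0\}\subset D\times I$ draw an embedded serpentine arc. It starts below the band and crosses it $m$ times along vertical segments, alternately upwards and downwards. It turns outside the band and below the level $w_0$, and it ends by running up the axis $y=0$. Thicken the arc to a thin cylinder, and widen the cylinder to the full disc $D$ just below the level $w_0$. This gives an interval $I'$ with upper end $Z(b)$ and an embedding $e:D\times I'\to D\times I$ such that
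\begin{itemize}
\item $e$ is the identity on $Q$;
\item the preimage of the band consists of $m$ cylinders, and on the $j$-th of them $e(y,w)=(e_j(y),(-1)^{j-1}w+\const)$, where $e_j:D\to D$ is an embedding.
\end{itemize}
Over the complement of the band, $\Gamma$ is a diffeomorphism. Over the band it is $\id\times Z|_P$, where $P=Z^{-1}[w_-,w_+]$ is an interval containing $c_1$ and $c_2$. Hence $T'=\Gamma^{-1}(e(D\times I'))$ is again a cylinder: it is $D\times I'$ with the $j$-th of the above pieces replaced by $e_j(D)\times P$.

As the longitudinal coordinate on $T'$ take $(-1)^{j-1}z+\const$ on the $j$-th piece, and an increasing function of $w\in I'$ between the pieces. Then $T'$ is a tube, and $e^{-1}\circ\Gamma=\id\times\widetilde Z$. Up to translations, $\widetilde Z$ is $Z(z)$ or $-Z(-z)$ on each of the $m$ pieces, and it increases between them. Both $Z(z)$ and $-Z(-z)$ have a maximum followed by a minimum. So $\widetilde Z$ is a profile with $2m$ critical points, whose critical values lie in the interior of $I'$ and below $w_0$. Finally, $F_s|_{T'}=(\id\times\widetilde Z)^*e^*G_s$.
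\end{proof}

\subsection{Birth of a zigzag}

The symmetry of $\R$ is used only in this subsection. Let $H\subset\wh N$ be a small closed half-ball with its flat face on $S\times0$, and let $\p_+H$ be its round face. Then $U=\pi^{-1}(H)$ is a ball which $S$ cuts into two halves $U^\pm$, labeled in either order. Fix an embedded $1$-handle $R=D\times[0,1]\subset H\setminus\p_+H$, for instance half of a round solid torus, which meets the flat face exactly in $D\times\{0,1\}$. Denote the coordinates on $R$ by $(y,w)$.

\begin{stmt}\label{l:insert}
{\bf (Inserting a symmetric solution)}
Let $\R$ be symmetric. Any family $\phi_s$, $s\in D^k$, of solutions over $H$ is homotopic through solutions, relative to $\Op\p_+H$, to a family which on $R$ equals a single solution $\psi$. Here $\psi$ is defined on all of $\bbR^q\supset R$ and is invariant under the translations along the $y_1$-axis.
\end{stmt}

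\begin{proof}
The coordinates on $R$ identify the fibers of $\R|_R$ with $\R_0$, and the jets of all the $\phi_s|_R$ lie in one component of $\R_0$. Take a local solution with a symmetry whose jet lies in this component. Straighten the symmetry to $\p/\p y_1$ by an orientation preserving germ of a diffeomorphism. Such a germ is isotopic to the identity, so the component does not change. By invariance the solution extends to the product of the $y_1$-axis with a small open ball. Identifying this ball with $\bbR^{q-1}$, we obtain $\psi$.

Since $D^k\times R$ is contractible, the family $J^r\phi_s$ is homotopic over $\Op R$ to the constant family $J^r\psi$. Cut this homotopy off outside a neighborhood of $R$. The resulting family of formal solutions over $H$ is holonomic near $R\cup\p_+H$, and every component of $H\setminus(R\cup\p_+H)$ meets the flat face. By Theorem \ref{t:G} it is homotopic, relative to $\Op(R\cup\p_+H)$, to a family of solutions $\phi'_s$.

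So $\phi_s$ and $\phi_s'$ are joined by a formal homotopy which is fixed near $\p_+H$. Apply \ref{t:G} to this homotopy, with the parameter space $D^k\times[0,1]$, relative to $\p_+H$ and to $D^k\times\{0,1\}$.
\end{proof}

\begin{stmt}\label{p:birth}
{\bf (Creating a zigzag near a point of the fold)}
Let $\R$ be symmetric, and let $F_s=\pi^*\phi_s$, $s\in D^k$, where $\phi_s$ are solutions over $H$. Then there is a homotopy through folded solutions, supported in $\Int U$, after which the family has a long simple zigzag $T\subset U$. The tube $T$ meets $\p U$ only in its top $D\times b$, which lies in $\p U^+\setminus S$.
\end{stmt}

\begin{proof}
By \ref{l:insert} we may assume that $\phi_s=\psi$ on $R$ for all $s$. The preimage $\pi^{-1}(R)$ consists of two copies $R^\pm\subset U^\pm$ of $R$, glued along both ends. We will perturb the solution on $R^+$ only.

Let $\beta:\bbR\to[0,1]$ equal $0$ for $w\leq0.1$ and $1$ for $w\geq0.3$. Consider the shears
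$$g_\e(y,w)=(y_1+\e\beta(w),y_2,\dots,y_{q-1},w).$$
By the invariance of $\psi$, we have $(g_\e)_*\psi=\psi$ for $w\notin[0.1,\,0.3]$. Let $\kappa:D\to[0,1]$ equal $1$ on $\frac12D$ and $0$ near $\p D$. Define a section $\psi_\e$ over $R$ by
$$\psi_\e(y,w)=\big((g_{\e\kappa(y)})_*\psi\big)(y,w).$$
It equals $\psi$ near $\p R$ and for $w\geq0.3$, and it equals $(g_\e)_*\psi$ over $\frac12D\times[0,1]$. As $\e\to0$ it tends to $\psi$ in the $C^\infty$-topology. Since $\R$ is open, for small $\e\geq0$ the sections $\psi_\e$ form a homotopy of solutions. Fix such an $\e\in(0,\frac14)$ and replace $\psi$ by $\psi_\e$ on $R^+$.

Let $D_\delta\subset D$ be the concentric disc of radius $\delta=\e/3$, and put
$$T_1=D_\delta\times[0.4,\,1]\subset R^+,\qquad T_2=D_\delta\times[0,1]\subset R^-,$$
$$T_3=g_\e\big(D_\delta\times[0,\,0.6]\big)\subset R^+.$$
The pieces $T_1$ and $T_3$ are disjoint, because over $[0.4,\,0.6]$ the second is displaced by $\e>2\delta$. The piece $T_2$ is attached to $T_1$ at $w=1$ and to $T_3$ at $w=0$. So $T=T_1\cup T_2\cup T_3$ is an embedded cylinder. Define $\Gamma:T\to D_\delta\times[0,1]$ as the identity on $T_1$ and $T_2$, and as $g_\e^{-1}$ on $T_3$. Then the perturbed folded solution equals $\Gamma^*\psi$ on $T$.

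Near the two folds, $\pm\sqrt{1-w}$ and $\pm\sqrt w$ are smooth coordinates on $V$ transverse to $S$. Use them to parametrize $T$, and rescale $D_\delta$ to $D$. Then $T$ is a simple zigzag whose profile satisfies
$$Z(a)=0.4,\qquad Z(c_1)=1,\qquad Z(c_2)=0,\qquad Z(b)=0.6.$$
Apply \ref{l:slide} with a profile $Z^1$ whose critical values are $0.55$ and $0.45$. A thinner tube inside $T$ is now a long zigzag.

The core of this tube meets $U^+$ in two disjoint arcs, each with one end on $S$ and the other end in the interior. Such arcs do not separate $U^+$, even if $q=2$. So the core can be prolonged from its top end to $\p U^+\setminus S$ without meeting itself or $S$. After decreasing the radius once more, the tube can be prolonged along with it.
\end{proof}

\section{Proof of the main theorems}

\subsection{Paths of solutions over a cylinder}

In this subsection and the next, $\R$ is any open invariant relation. Let $Q=D\times[0,1]$, with coordinates $(y,w)$. A formal solution over $Q$ which is holonomic near $\p Q$ cannot in general be made holonomic relative to $\p Q$. It can, however, be replaced by a {\it path} of solutions which starts with the correct values at the bottom and ends with the correct values at the top.

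\begin{stmt}\label{l:path}
{\bf (From a formal solution to a path of solutions)}
Let $G_s$, $s\in D^k$, be formal solutions over $Q$ which are holonomic near $\p Q$ and for $s\in\Op\p D^k$. Then there are formal solutions $G_s^{p,\tau}$, $(p,\tau)\in[0,1]^2$, such that
\begin{itemize}
\item[(i)] $G_s^{p,0}=G_s$, and $G_s^{p,1}=J^r\phi_s^p$ is holonomic;
\item[(ii)] $G_s^{p,\tau}=G_s$ near $\p D\times[0,1]$ and for $s\in\Op\p D^k$;
\item[(iii)] $G_s^{0,\tau}=G_s$ near $D\times0$, and $G_s^{1,\tau}=G_s$ near $D\times1$.
\end{itemize}
\end{stmt}

\begin{proof}
For $i=0,1$, Theorem \ref{t:G} gives a homotopy $E^i_{s,\tau}$ from $G_s$ to a holonomic family. It is fixed near $(\p D\times[0,1])\cup(D\times i)$ and for $s\in\Op\p D^k$, and we may take it stationary for $\tau$ near $0$ and $1$. The family
$$\widetilde G_s^{p,\tau}=E^0_{s,\tau(1-2p)}\ \ \text{for }p\leq\tfrac12,\qquad \widetilde G_s^{p,\tau}=E^1_{s,\tau(2p-1)}\ \ \text{for }p\geq\tfrac12$$
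has all the required properties except the second half of (i). It does have that property for $p$ near $0$ and $1$. Apply \ref{t:G} to $\widetilde G_s^{p,1}$, with parameters $(s,p)$, relative to $\p D\times[0,1]$ and to $\p(D^k\times[0,1])$. Then concatenate the two homotopies in $\tau$.
\end{proof}

Fix a smooth function $\rho:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. For $1\leq j\leq m$ put
$$p_j(w)=\frac{j-1+\rho(w)}m.$$

\begin{stmt}\label{l:slow}
{\bf (Slow variation of the parameter)}
Let $\phi_s^p$, $s\in D^k$, $p\in[0,1]$, be solutions over $Q$. If $m$ is large enough, then for every $j$ the family of formal solutions
$$(y,w)\mapsto\big(J^r\phi_s^{p_j(w)}\big)(y,w)$$
is homotopic to a holonomic family. The homotopy is fixed for $w\notin[\frac13,\frac23]$, and on any open set of triples $(s,y,w)$ on which $\phi^p_s$ does not depend on $p$.
\end{stmt}

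\begin{proof}
For $x=(y,w)$ and $\tau\in[0,1]$, let $E_\tau(x)$ be the $r$-jet at $x$ of the section
$$x'=(y',w')\mapsto\phi_s^{(1-\tau)p_j(w)+\tau p_j(w')}(x').$$
Then $E_0$ is the given formal solution, $E_1$ is holonomic, and $E_\tau$ is fixed where required. The derivatives of $p_j$ of orders $1,\dots,r$ are $O(1/m)$. By the chain rule, $E_\tau(x)$ lies within $O(1/m)$ of the set of all $r$-jets of the solutions $\phi_s^p$, uniformly in $j,s,\tau$ and $x$. This set is a compact subset of the open set $\R$.
\end{proof}

\subsection{Engulfing by a zigzag}

\begin{stmt}\label{p:engulf}
{\bf (A zigzag absorbs any defect in its head)}
Let $T$ be a long simple zigzag, with a head $Q$, of a family $F_s$, $s\in D^k$, of formal folded solutions. Suppose that $F_s|_T$ is holonomic outside a compact subset of $\Int Q$, and also for $s\in\Op\p D^k$. Then there is a homotopy of $F_s$, supported in $\Int T$ and holonomic on $T$ for $s\in\Op\p D^k$, to a family which is holonomic on $T$.
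\end{stmt}

\begin{proof}
After an affine change of the coordinate $w$ we have $Q=D\times[0,1]$. Apply \ref{l:path} to $G_s|_Q$. Choose a concentric disc $D'\subset\Int D$ such that $G_s^{p,\tau}=G_s$ near $(D\setminus\Int D')\times[0,1]$. In particular, $G_s$ is holonomic there. Next choose an odd $m$ for which \ref{l:slow} applies to $\phi_s^p$. These choices depend only on $G_s|_Q$. So by \ref{l:series} we may now replace $T$ by a long $m$-fold zigzag with the same head. We keep the notation $T$, $Z$, $G_s$ for it. Then $Z(a)<0$, $Z(b)=1$, and $G_s$ is holonomic outside $D'\times[0,1]$.

\medskip\noindent
{\sc Sliding the pleats over the head.} Take a profile $Z^1$ which equals $Z$ near $a$ and $b$, and whose local maxima all equal $\frac34$ and whose local minima all equal $\frac14$. By \ref{l:slide} we may deform $F_s$ to $\Gamma_1^*G_s$, where $\Gamma_1=\id\times Z^1$ over $D'$. Let $z_0<c_1$ be the unique zero of $Z^1$, and put $W=D'\times[z_0,b]$. The map $\Gamma_1$ sends $W$ onto $D'\times[0,1]$, and it sends $T\setminus W$ to the complement of $D'\times[0,1]$. Hence the family is holonomic on $T\setminus W$.

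\medskip\noindent
{\sc Distributing the path over the pleats.} Put $c_{2m+1}=b$ and define $p:[z_0,b]\to[0,1]$ by
$$p(z)=\begin{cases}
0, & z\in[z_0,c_1],\\
p_j(Z^1(z)), & z\in[c_{2j-1},c_{2j}],\\
j/m, & z\in[c_{2j},c_{2j+1}],
\end{cases}\qquad j=1,\dots,m.$$
On $[c_{2j-1},c_{2j}]$ the profile descends from $\frac34$ to $\frac14$, so $p$ passes from $\frac{j-1}m$ to $\frac jm$. Thus $p$ is smooth, is constant near each $c_i$, and equals $1$ near $b$. For $(y,z)\in W$ set
$$F_s^\tau(y,z)=\big(\Gamma_1^*G_s^{p(z),\tau}\big)(y,z),\qquad\tau\in[0,1].$$
Since $p$ is constant near the folds, these are formal folded solutions. By (i), $F_s^0=\Gamma_1^*G_s$. The homotopy is fixed near $\p D'\times[z_0,b]$ by the choice of $D'$, near $D'\times\{z_0,b\}$ by (iii), and for $s\in\Op\p D^k$ by (ii). So it extends to $V$ as the constant homotopy outside $W$.

\medskip\noindent
{\sc Correcting the descending sheets.} Wherever $p$ is locally constant, $F_s^1$ is the pull-back of one of the solutions $\phi_s^p$, and so it is holonomic. This covers the ascending sheets and a neighborhood of the folds. The map $\Gamma_1$ identifies the $j$-th descending sheet $D'\times(c_{2j-1},c_{2j})$ with $D'\times(\frac14,\frac34)$. Under this identification $F_s^1$ becomes the formal solution of \ref{l:slow}. Apply the homotopy of \ref{l:slow} on each descending sheet. It is fixed near the folds, near $\p D'\times[z_0,b]$, and for $s\in\Op\p D^k$. The resulting family is holonomic on $T$.
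\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

It suffices to find a homotopy $F_{s,\tau}$ to a holonomic family which is fixed near $A$ and is {\it holonomic}, rather than fixed, for $s$ in a neighborhood $O$ of $\p D^k$. Indeed, we can then use $F_{s,\tau\kappa(s)}$, where $\kappa=0$ near $\p D^k$ and $\kappa=1$ outside $O$. We construct such a homotopy in four steps, and keep the notation $F_s$ for the deformed family.

\medskip\noindent
{\sc Step 1: a neighborhood of the fold.} Choose a closed neighborhood $A'$ of $A\cap S$ in $S$, and a small $\e>0$, with the following properties. The family is pulled back by $\pi$ from $S\times[0,\e]$; it is holonomic near $A'\times[0,\e]$; and $A\cap\pi^{-1}(S\times[0,\e])$ projects into $A'\times[0,\e]$. Apply \ref{t:G} to $S\times[0,\e]$, relative to $A'\times[0,\e]$ and to $\p D^k$. Cut the homotopy off near $S\times\e$ and pull it back by $\pi$. Now all the $F_s$ are holonomic outside a compact set $\Sigma\subset V\setminus(S\cup A)$.

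\medskip\noindent
{\sc Step 2: zigzags.} The set $\Sigma$ meets only finitely many components $C_1,\dots,C_l$ of $V\setminus(S\cup A)$. Each $C_i$ has a point of $S\setminus A$ in its closure, since otherwise it would be a component of $V\setminus A$ disjoint from $S$. So we can choose small disjoint balls $U_i=\pi^{-1}(H_i)$, disjoint from $A\cup\Sigma$, such that $U_i^+\setminus S\subset C_i$ and $F_s$ is pulled back by $\pi$ over $U_i$. Using \ref{p:birth}, create a long simple zigzag $T_i$ in each $U_i$. The family stays holonomic outside $\Sigma$.

The open set $C_i'=C_i\setminus\bigcup_jU_j$ is connected, because a path in $C_i$ can be rerouted around each half-ball $U_j^\pm$. Prolong $T_i$ slightly beyond $\p U_i$, so that it has a head $Q_i\subset C_i'$. The tubes $T_i$ are pairwise disjoint.

\medskip\noindent
{\sc Step 3: moving the defect into the heads.} Choose a compact connected domain $M_i\subset C_i'$ with smooth boundary whose interior contains $Q_i$ and $\Sigma\cap C_i$. Choose a closed ball $B_i\subset\Int Q_i$. The manifold $M_i\setminus\Int B_i$ is connected, as $q\geq2$. Apply \ref{t:G} to it, relative to $\p M_i$ and to $\p D^k$, and cut the homotopy off near $B_i$, within $\Int Q_i$.

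The family is now holonomic outside a compact subset of $\bigcup_i\Int Q_i$. Nothing has changed in the balls $U_j$, and the part of $T_i$ outside $U_i$ is contained in a larger head. So each $T_i$ is still a long simple zigzag.

\medskip\noindent
{\sc Step 4: engulfing.} Apply \ref{p:engulf} to each $T_i$. The resulting family is holonomic on $V$.\qed

\subsection{Proof of Theorem \ref{t:symp}}

We first bring folded forms to the shape required by the definition of a folded solution. Over $N$ write
$$\omega=\sigma_t+dt\wedge\beta_t,\qquad\text{so that}\qquad\omega^n=n\,dt\wedge\beta_t\wedge\sigma_t^{n-1},$$
where $\sigma_t$ and $\beta_t$ are forms on $S$. Let $\fs_0\subset\fs(V,S)$ consist of the forms with $\beta_0=0$. For such a form $\beta_t=t\gamma_t$, and near $S$ condition (F) says that $\gamma_t\wedge\sigma_t^{n-1}\neq0$. With $u=t^2$ we have $\omega=\sigma_t+\frac12du\wedge\gamma_t$. Thus $\fs_0$ is exactly the space of non-degenerate $2$-forms on the bundle $T_SV$, which is homotopy equivalent to the space of complex structures on $T_SV$.

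\begin{stmt}\label{l:normal}
{\bf (Normalization near the fold)}
\begin{itemize}
\item[(a)] There is a deformation retraction of $\fs(V,S)$ onto $\fs_0$ which preserves $\fS(V,S,a)$.
\item[(b)] Any smooth compact family in $\fs_0$ can be deformed in $\fs_0$ to a family which is $\alpha$-invariant near $S$. Closed forms stay closed during the deformation and keep their cohomology classes.
\end{itemize}
\end{stmt}

\begin{proof}
(a) Fix a metric on $S$. By (F), the kernel of $\sigma_0$ is a line field and $\beta_0\wedge\sigma_0^{n-1}=0$, so $\beta_0$ vanishes on this line field. Hence there is a unique $Y$, tangent to $S$ and orthogonal to $\ker\sigma_0$, with $\iota_Y\sigma_0=-\beta_0$. Then $\beta_0(Y)=0$, and $\p_t+Y\in\ker\omega$ along $S$.

The field $Y$ changes sign together with $t$, so $tY$ is a well-defined vector field on $N$. Multiply it by a fixed cut-off function of $|t|$, and let $f_\tau$ be its flow. The flow fixes $S$ pointwise, and $df_1(\p_t)=\p_t+Y$ along $S$. So $f_1^*\omega\in\fs_0$. If $\omega\in\fs_0$, then $Y=0$. Thus $f_\tau^*\omega$ is the required retraction.

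(b) Over $N$, let $\omega^\odd=\frac12(\omega-\alpha^*\omega)=\sigma_t^\odd+t\,dt\wedge\gamma_t^\odd$. Both $\sigma_t^\odd$ and $\gamma_t^\odd$ are $O(t)$. Put
$$\mu=\int_0^tv\,\gamma_v^\odd\,dv=O(t^3).$$
Let $\chi$ be a fixed cut-off function of $|t|/\delta$, equal to $1$ near $t=0$ and to $0$ for $|t|\geq\delta$. Set
$$\omega_\tau=\omega-\tau\big(\chi\,\omega^\odd+d\chi\wedge\mu\big),\qquad\tau\in[0,1].$$
This changes $\sigma_t$ and $\gamma_t$ by $O(\delta)$, and only for $|t|\leq\delta$. So $\omega_\tau\in\fs_0$ if $\delta$ is small, uniformly over the family. The form $\omega_1$ is $\alpha$-invariant near $S$. If $\omega$ is closed, then so is $\omega^\odd$. This gives $\p_t\sigma_t^\odd=t\,d_S\gamma_t^\odd$, and hence $\omega^\odd=d\mu$. In that case $\omega_\tau=\omega-\tau\,d(\chi\mu)$.
\end{proof}

Part (a) proves the second assertion of \ref{t:symp}. For the first, let $\omega_s$, $s\in D^k$, be a family in $\fs(V,S)$ which lies in $\fS(V,S,a)$ for $s\in\p D^k$. We have to deform it into $\fS(V,S,a)$ through families of the same kind.

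By (a) we may assume that $\omega_s\in\fs_0$. The set $\fs_0$ is open in a linear space, and $\fS(V,S,a)$ meets it in its intersection with an affine subspace. So we may also assume that the family is smooth in $s$ and lies in $\fS(V,S,a)$ for $s\in\Op\p D^k$. By (b) we may make it $\alpha$-invariant near $S$. By \ref{t:W} it is then pulled back by $\pi$ near $S$.

\medskip\noindent
{\sc The relation.} Fix a closed form $\Theta$ on $V$ in the class $a$. On a $q$-manifold $M$, consider pairs $(g,\lambda)$, where $g:M\to V$ is a map and $\lambda$ is a $1$-form. Let $\R$ be the condition that
$$g^*\Theta+d\lambda\quad\text{is non-degenerate.}$$
This is an open invariant relation of first order. The $2$-form above depends only on the $1$-jet of $(g,\lambda)$, so every formal solution $F$ defines a non-degenerate form $\Omega(F)$.

The fiber $\R_0$ is an affine bundle over the product of $V$ with the space of non-degenerate $2$-forms on $\bbR^{2n}$. So it has two components. They contain the jets of the solutions
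$$g=\const,\qquad\lambda=\pm x_2\,dx_1+x_4\,dx_3+\dots+x_{2n}\,dx_{2n-1},$$
which are preserved by $\p/\p x_1$. Hence $\R$ is symmetric.

If $F$ is a formal folded solution, then its underlying map $g$ and the form $\Omega(F)$ extend smoothly across $S$, and $\Omega(F)\in\fs_0$. If $F$ is holonomic and $g$ is homotopic to the identity, then $\Omega(F)\in\fS(V,S,a)$.

\medskip\noindent
{\sc Lifting the family.} Let $g_0:V\to V$ be homotopic to the identity and equal near $S$ to the projection $N\to S$. For $s\in\Op\p D^k$ write
$$\omega_s-g_0^*\Theta=d\lambda_s,$$
with $\lambda_s$ smooth in $s$, for example by Hodge theory. Near $S$ the left-hand side is $\alpha$-invariant. So the odd part of $\lambda_s$ is closed there, and it vanishes on $TS$. It therefore equals $dh_s$ near $S$, for a unique function $h_s$ vanishing on $S$. Subtracting from $\lambda_s$ the differential of a cut-off of $h_s$, we make $\lambda_s$ $\alpha$-invariant near $S$. By \ref{t:W} it is then pulled back by $\pi$ near $S$. Extend $\lambda_s$ to all $s\in D^k$ by a cut-off in $s$.

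The $1$-jets of $1$-forms with a given value form an affine space over $T^*\otimes T^*\supset\Lambda^2T^*$, naturally with respect to local diffeomorphisms. So we can change the antisymmetric part of $J^1\lambda_s$ in such a way that its formal exterior derivative becomes $\omega_s-g_0^*\Theta$. Together with $J^1g_0$ this gives a family of formal folded solutions $F_s$ with $\Omega(F_s)=\omega_s$. It is holonomic for $s\in\Op\p D^k$.

Apply Theorem \ref{t:main} with $A=\varnothing$, and let $F_{s,\tau}$ be the resulting homotopy. The forms $\Omega(F_{s,\tau})$ give a homotopy in $\fs_0$ which is fixed over $\p D^k$. The underlying maps remain homotopic to $g_0$, and hence to the identity. Therefore $\Omega(F_{s,1})\in\fS(V,S,a)$ for all $s$.\qed

\section{Appendix: invariant relations and two classical theorems}\label{s:app}

This section fixes the terminology, which follows \cite{Gr86,EM02}, and states the two results quoted in the proofs. The symbol $\Op B$ denotes an unspecified open neighborhood of a set $B$.

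\subsection{Invariant relations}

A {\it natural bundle} assigns a smooth fiber bundle $X\to M$ to every $q$-manifold $M$, and a lift to $X$ to every local diffeomorphism. The lifts are compatible with restrictions and compositions, and depend smoothly on parameters. Tensor bundles, Grassmann bundles, trivial bundles $M\times Y$, and their fiber products are natural.

An {\it open invariant relation} of order $r$ is a choice of open subsets $\R$ of the bundles of $r$-jets of sections of $X$ which is preserved by all local diffeomorphisms. A {\it formal solution} is a smooth section of $\R$. A {\it solution} is a section $\phi$ of $X$ whose jet extension $J^r\phi$ is a formal solution. Formal solutions of this kind are called {\it holonomic}, and we identify $\phi$ with $J^r\phi$. Solutions and formal solutions can be pulled back by equidimensional immersions.

If $F_\tau$ is a homotopy of formal solutions and $\kappa:M\to[0,1]$ is a smooth function, then $x\mapsto F_{\tau\kappa(x)}(x)$ is again a homotopy of formal solutions. This is what we mean by {\it cutting off} a homotopy.

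\subsection{The theorems of Gromov and Whitney}

The following is the relative and parametric form of Gromov's $h$-principle for open manifolds, stated for compact manifolds with a free part of the boundary. See \cite{Gr69}, \cite[2.2.2]{Gr86} and \cite[7.2]{EM02}.

\begin{stmt}\label{t:G}
{\bf (Invariant relations on open manifolds)}
Let $\R$ be an open invariant relation. Let $M$ be a compact $q$-manifold, possibly with corners, and let $B\subset M$ be a closed set such that every component of $M\setminus B$ meets $\p M$. Let $K$ be $D^k$ or $D^k\times[0,1]$, and let $L\subset\p K$ be a union of faces. Suppose that a family of formal solutions $F_s$, $s\in K$, is holonomic near $B$ and for $s\in\Op L$. Then it is homotopic to a holonomic family by a homotopy which is fixed near $B$ and for $s\in\Op L$.
\end{stmt}

The second result is Whitney's theorem \cite{Wh43}.

\begin{stmt}\label{t:W}
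{\bf (Even functions)}
A smooth function of $(x,t)$ which is even in $t$ is a smooth function of $(x,t^2)$. Consequently, a smooth family of $\alpha$-invariant differential forms near $S$ is the pull-back by $\pi$ of a smooth family of forms near $S\times0\subset\wh N$.
\end{stmt}

For the second sentence, note that in an $\alpha$-invariant form the coefficients of the terms containing $dt$ are odd in $t$. So these terms are even multiples of $t\,dt=\frac12d(t^2)$.

\end{document}
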